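\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=2.3cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Short proofs for the maximality levels of $S_N\leq S_N^+$]{Short proofs of the maximality of $S_N\leq S_N^+$ at easiness level three and moment level six}
\author{Claude}
\date{Autonomous unpublished manuscript}

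\begin{abstract}
McCarthy has shown that a category strictly between the non-crossing partitions and all partitions contains no linear combination of three crossing-partition vectors, and that it agrees with the non-crossing category on six points. The first proof is a long case analysis, and the second depends on computer algebra. Both results are proved here briefly and by hand, for all $N\geq4$. The first comes from a counterexample with the fewest points. The second comes from a trace identity which, by divisibility, prevents the third non-trivial irreducible representation of $S_N^+$ from splitting over a strictly intermediate quantum group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wang's quantum permutation group $S_N^+$ \cite{wan} equals $S_N$ for $N\leq 3$ and is larger for $N\geq4$. The classification of the quantum subgroups of $S_4^+$ by Banica--Bichon \cite{bb} shows that nothing lies strictly between $S_4$ and $S_4^+$, and the same is expected in general.

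\begin{conj}[Banica--Bichon]
For no $N$ is there a compact quantum group $\G$ with $S_N\lneq\G\lneq S_N^+$.
\end{conj}

Such a $\G$ is called \emph{exotic}. Its Tannaka--Krein dual, that is, its category of intertwiners, would lie strictly between the span $\NC$ of the non-crossing partitions and the span $\PP$ of all partitions. The conjecture therefore asks that, for each linear combination $\xi$ of partition vectors, the dual $\langle\NC,\xi\rangle$ generated by $\NC$ and $\xi$ be either $\NC$ or $\PP$. The inclusion $S_N\leq S_N^+$ is \emph{maximal at easiness level $m$} if this holds whenever $\xi$ has at most $m$ terms. It is \emph{maximal at moment level $k$} if this holds whenever the partitions are of $k$ points.

Before 2026 the following further cases were known:
\begin{enumerate}
\item easiness level one (Banica--Curran--Speicher \cite{bcs}) and two (Banica \cite{ban});
\item moment level five (Freslon--Speicher \cite{fre});
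\item the conjecture at $N=5$, by way of the classification of subfactors of index five (Banica \cite{ban}).
\end{enumerate}
McCarthy \cite{mcc} advanced both levels by one. The purpose of this paper is to give simpler proofs of these results.

\begin{thmx}[McCarthy; Theorem \ref{easy}]
The inclusion $S_N\leq S_N^+$ is maximal at easiness level three. Moreover, together with $\NC$, any nonzero linear combination of at most three crossing-partition vectors generates $\PP$.
\end{thmx}

The proof in \cite{mcc} runs through the Venn diagram of the three sets of crossings. In the hardest configuration it goes on to the ways in which two crossings can occupy five, six, seven or eight points. Here a counterexample with the fewest points is taken instead. Deleting a point or merging two neighbours must then cancel every crossing term, and three short steps show that three terms are too few for this.

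One ingredient of McCarthy's proof is of interest by itself. It is not used here, but a proof is included for completeness.

\begin{thmx}[McCarthy; Theorem \ref{equal}]
If $\xi\neq0$ is a linear combination of vectors of crossing partitions which all have the same crossings, then $\langle\NC,\xi\rangle=\PP$.
\end{thmx}

The second main result concerns moments.

\begin{thmx}[McCarthy; Theorem \ref{moment}]
The inclusion $S_N\leq S_N^+$ is maximal at moment level six.
\end{thmx}

In \cite{mcc} a $66\times66$ symbolic determinant, evaluated in Maple, cuts the $71$ crossing partitions of six points down to a five-dimensional space. An argument credited there to ChatGPT treats this space using a quadratic form and a system of three quadratic equations, again computed by machine.

The proof here does not solve for the coefficients of $\xi$. Let $H_3$ be the irreducible representation of $S_N^+$ that first appears in $(\mathbb{C}^N)^{\otimes3}$. Theorem C says that $H_3$ stays irreducible over an exotic $\G$. Using intertwiners on four points only, it will be seen that the projection $P_K$ onto a $\G$-invariant subspace $K\subseteq H_3$ satisfies
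\[
(N-2)\dim K=(N^2-3N+1)\sum_{i,j}P_K(iji;iji).
\]
Now $K$ is also a representation of $S_N$, and both sides can be read off from its irreducible summands. Congruences modulo $N-2$ and $N$ then finish the proof for $N\geq6$.

\medskip

Several ideas are borrowed. Removing points until the basic crossing appears is the method of \cite{bcs,ban,mcc}. The comparison of two deletions with one merging, in Step 2 of Theorem \ref{easy}, occurs in the five-point case of \cite{mcc}, and the dual basis argument that ends Theorem \ref{equal} is McCarthy's. The role of partitions with neither singletons nor joined neighbours was observed by Freslon--Speicher \cite{fre}. To study the first representation that splits, and the associated eigenvector of the rotation, is standard in subfactor theory; see Jones \cite{jon}. Rotation, and multiplication of operators on $(\mathbb{C}^N)^{\otimes3}$, are also used in \cite{mcc}. No result of \cite{mcc} is assumed.

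\medskip

Sections \ref{part} and \ref{rep} collect the background on partitions and representations. Theorems A and B are proved in Section \ref{easi}, and Theorem C, independently, in Section \ref{mom}. At $N=4,5$, Theorem C follows from \cite{bb,ban}, which is how \cite{mcc} obtains it. Appendix \ref{small} treats these two values directly, so that no classification theorem is needed.

\subsection{Notation}
There is nothing to prove for $N\leq3$, so $N\geq4$ throughout. Put $V=\mathbb{C}^N$. Elements of $V^{\otimes k}$ are regarded as functions of $k$ variables in $\{1,\dots,N\}$. The matrix entries of an operator $T$ are written $T(\mathbf i;\mathbf j)$, the trace $\Tr$ is not normalised, and $P_K$ is the orthogonal projection onto $K$.

\section{Partitions}\label{part}

The points $1,\dots,k$ are placed on a circle, so that $k$ and $1$ are neighbours. A partition $p$ of these points has $|p|$ blocks, and it \emph{joins} two points if they lie in the same block. Partitions are written as words: for example, $abab$ has blocks $\{1,3\}$ and $\{2,4\}$. A \emph{crossing} of $p$ is a set of four points on which $p$ restricts to $abab$, and $p$ is \emph{crossing} if it has one.

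Two operations lower the number of points by one. The \emph{deletion} $\partial_x$ removes the point $x$. For neighbours $x,y$, the \emph{merging} $M_{xy}$ identifies $x$ with $y$ and unites their blocks. If $x$ is a singleton of $p$, or is joined to $y$, then $M_{xy}p=\partial_xp$.

\begin{definition}
A partition is \emph{reduced} if it has no singleton and joins no two neighbours.
\end{definition}

\begin{lemma}\label{reduced}
No partition of five points is reduced. The reduced partitions of six points are $ababab$, $abcabc$ and the three rotations of $abacbc$. Each has at least two crossings.
\end{lemma}

\begin{proof}
The blocks of a reduced partition of $k$ points have sizes between $2$ and $k/2$. This excludes $k=5$. For $k=6$ it leaves two triples, which must alternate, or three pairs. Either all the pairs are diameters or, after a rotation, one is $\{1,3\}$, which forces $\{4,6\}$ and $\{2,5\}$. The last claim is visible from the three words.
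\end{proof}

\section{Representation Theory}\label{rep}

\subsection{Tannaka--Krein Duality}
For a partition $p$ of $k$ points, let $\xi_p\in V^{\otimes k}$ be the indicator function of the tuples that are constant on each block of $p$. The following facts are standard; see \cite{wor,bac,bas} or the book \cite{frb}.

Quantum groups $S_N\leq\G\leq S_N^+$ correspond bijectively to Tannaka--Krein duals $\NC\leq\CC\leq\PP$, where $\hom_\CC(k,\ell)$ is the space of $\G$-intertwiners $V^{\otimes k}\to V^{\otimes\ell}$. Write $\CC(k)=\hom_\CC(0,k)$. The space $\PP(k)$, belonging to $S_N$, is spanned by all the $\xi_p$. The space $\NC(k)$, belonging to $S_N^+$, has the non-crossing $\xi_p$ as a basis. By Frobenius reciprocity, $T\in\hom_\CC(k,\ell)$ if and only if the function
\begin{equation}\label{frob}
(i_1,\dots,i_\ell,j_k,\dots,j_1)\mapsto T(i_1\cdots i_\ell;j_1\cdots j_k)
\end{equation}
lies in $\CC(k+\ell)$. Each $\CC(k)$ is invariant under cyclic rotation of the variables.

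Under \eqref{frob}, $\xi_{abab}$ corresponds to the flip of $V\otimes V$, which is an intertwiner only if $C(\G)$ is commutative, that is, only if $\G=S_N$. As $abab$ is the only crossing partition of four points,
\begin{equation}\label{four}
\CC\neq\PP\quad\Longrightarrow\quad \xi_{abab}\notin\CC(4)\quad\text{and}\quad\CC(4)=\NC(4).
\end{equation}

\subsection{Tannaka--Krein Operations}
On functions, let $\partial_x$ sum over the $x$-th variable, and let $M_{xy}$ set the $x$-th and $y$-th variables equal. Up to rotation these are maps of $\NC$, so they send $\CC(k)$ into $\CC(k-1)$. On the normalised vectors $\mu_p=N^{-|p|}\xi_p$ they act by
\begin{equation}\label{ops}
\partial_x\mu_p=\mu_{\partial_xp},\qquad
M_{xy}\mu_p=\begin{cases}\mu_{M_{xy}p},&\text{if $p$ joins $x$ and $y$},\\ N^{-1}\mu_{M_{xy}p},&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Irreducible Representations}

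\begin{theorem}[Banica \cite{sym}, Th. 4.1]\label{fusion}
The irreducible representations of $S_N^+$ form a sequence $H_0,H_1,H_2,\dots$, with $H_0$ trivial, $V=H_0\oplus H_1$, and $H_n\otimes H_1\cong H_{n-1}\oplus H_n\oplus H_{n+1}$ for $n\geq1$.
\end{theorem}

Thus $H_n$ occurs exactly once in $V^{\otimes n}$. It is identified with that copy, which has a well-known description.

\begin{lemma}\label{Hn}
For $n\geq1$, $H_n$ consists of the functions $F(i_1,\dots,i_n)$ that sum to zero in each variable and vanish whenever $i_x=i_{x+1}$ for some $x<n$.
\end{lemma}

\begin{proof}
The only summand of $V^{\otimes n}$ that does not occur in $V^{\otimes(n-1)}$ is $H_n$. Hence $H_n$ is the common kernel of the non-crossing partition maps with $n$ inputs and $n-1$ outputs. These include the $\partial_x$ and the $M_{x,x+1}$ with $x<n$. Conversely, each such map factors through one of these. Indeed, by counting, some input is a singleton or two inputs are joined, and a closest pair of joined inputs is either consecutive or encloses a singleton.
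\end{proof}

Write $[\lambda]$ for the irreducible representation of $S_N$ with Young diagram $(N-|\lambda|,\lambda)$. The hook length formula \cite{jam} gives
\begin{gather*}
n_+:=\dim[2]=\tfrac12N(N-3),\qquad n_-:=\dim[11]=\tfrac12(N-1)(N-2)=n_++1,\\
\dim[3]=\tfrac16N(N-1)(N-5),\qquad \dim[21]=\tfrac13N(N-2)(N-4),\\
\dim[111]=\tfrac16(N-1)(N-2)(N-3).
\end{gather*}
By Lemma \ref{Hn}, $H_2$ is the space of matrices whose diagonal entries, row sums and column sums are zero. Over $S_N$ it splits into its symmetric part $L_+\cong[2]$ and its antisymmetric part $L_-\cong[11]$.

Let $\chi$ be the character of $S_N$ on $V$. By Theorem \ref{fusion}, the character on $H_3$ is
\[
\chi^3-5\chi^2+6\chi-1=\chi(\chi-1)(\chi-2)-2\chi(\chi-1)+2\chi-1.
\]
The right-hand side is a combination of the permutation characters on tuples of distinct points, and these are decomposed by Young's rule \cite{jam}. For $N\geq6$ the result is
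\begin{equation}\label{branch}
H_3\cong[1]\oplus[2]\oplus[11]\oplus[3]\oplus[21]^{\oplus2}\oplus[111].
\end{equation}
For $N=5$ the summand $[3]$ is omitted, and for $N=4$ the result is $[1]\oplus[11]\oplus[111]$.

\section{Easiness Level}\label{easi}

\begin{theorem}\label{easy}
If $\xi$ is a nonzero linear combination of at most three crossing-partition vectors, then $\langle\NC,\xi\rangle=\PP$. Hence $S_N\leq S_N^+$ is maximal at easiness level three.
\end{theorem}

\begin{proof}
The second statement follows from the first by subtracting any non-crossing terms. Suppose that the first fails. Then some dual $\NC\leq\CC\lneq\PP$ satisfies
\begin{equation}\label{relation}
\sum_{p\in S}w_p\mu_p\in\CC(k),
\end{equation}
where $S$ is a set of one, two or three crossing partitions and every $w_p\neq0$. Choose such a relation with $k$ least. By \eqref{four}, $k\geq5$.

Apply a deletion or a merging $T$ to \eqref{relation}, collect equal partitions, and subtract the non-crossing terms. By minimality, \emph{every crossing partition now has coefficient zero}. In particular, if $p\in S$ and $Tp$ is crossing, then $Tq=Tp$ for some $q\in S\setminus\{p\}$. Call any such $q$ a \emph{$T$-partner} of $p$.

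\smallskip\noindent
\textbf{Step 1:} \emph{distinct $p,q\in S$ satisfy $\partial_xp=\partial_xq$ for at most one point $x$.}

Suppose that this holds at both $x$ and $y$. Then $p$ and $q$ disagree only about the pair $\{x,y\}$. By transitivity, $\{x,y\}$ is a block of one of them, say $q$, while $x$ and $y$ are singletons of $p$. Let $z\neq y$ be a neighbour of $x$. The partition $M_{xz}p=\partial_xp$ is crossing and has $y$ as a singleton. An $M_{xz}$-partner of $p$ therefore has $y$ as a singleton, so it is not $q$ but the third member $r$ of $S$. With $x$ and $y$ exchanged, the same argument shows that $x$ is a singleton of $r$. But then $\partial_xr=M_{xz}r=\partial_xp$, and so $r=p$, a contradiction.

\smallskip\noindent
\textbf{Step 2:} \emph{no $p\in S$ joins two neighbours.}

Suppose that $p$ joins the neighbours $x$ and $y$. A crossing contains at most one of them, and either can replace the other, so $\partial_xp$, $\partial_yp$ and $M_{xy}p$ are crossing. By Step 1, $p$ has exactly one $\partial_x$-partner $q$ and exactly one $\partial_y$-partner $r$, and $S=\{p,q,r\}$. By \eqref{ops}, $w_q=w_r=-w_p$. Neither $q$ nor $r$ joins $x$ and $y$, since it would then equal $p$. Hence, after $M_{xy}$ is applied, the coefficient of $M_{xy}p$ is $w_p(1-j/N)$, where $j\leq2$ is the number of $M_{xy}$-partners of $p$. This is not zero, a contradiction.

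\smallskip\noindent
\textbf{Step 3:} \emph{conclusion.}

Take $p\in S$ with the fewest blocks. If $x$ were a singleton of $p$, then a $\partial_x$-partner would have fewer blocks. So, by Step 2, $p$ is reduced. By Lemma \ref{reduced}, either $k\geq7$, or $k=6$ and $p$ has at least two crossings. In both cases there are three points $x$ for which $\partial_xp$ is crossing. By Step 1 these require three different partners, and only two are available.
\end{proof}

\begin{theorem}\label{equal}
Let $S$ be a non-empty set of crossing partitions of $k$ points, all with the same crossings, and let $\xi=\sum_{p\in S}w_p\mu_p$ with every $w_p\neq0$. Then $\langle\NC,\xi\rangle=\PP$.
\end{theorem}

\begin{proof}
Fix a crossing $\kappa$. If a point $x\notin\kappa$ lies in a crossing, then every $p\in S$ joins $x$ to the opposite point of that crossing. So $\partial_x$ is injective on $S$, and $\partial_x\xi$ satisfies the same hypotheses. It may therefore be assumed that $\kappa$ is the only crossing. Each $p\in S$ then consists of the two pairs of $\kappa$ and a non-crossing partition of each of the four arcs between the points of $\kappa$, as anything else would create a second crossing. The non-crossing vectors on an arc are linearly independent, so they have dual functionals in $\NC$. Applying a suitable one to each non-empty arc isolates a single term of $\xi$ and leaves a nonzero multiple of $\xi_{abab}$. Now use \eqref{four}.
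\end{proof}

\section{Moment Level}\label{mom}

From here on, $S_N\lneq\G\leq S_N^+$ has dual $\CC$, so that $\CC(4)=\NC(4)$ by \eqref{four}.

\subsection{A Trace Identity}
Let $D$ be the orthogonal projection on $V^{\otimes3}$ given by $(DF)(i,j,k)=\delta_{ik}F(i,j,k)$. For a subspace $K\subseteq H_3$, put
\[
t(K)=\Tr(P_KD)=\sum_{i,j}P_K(iji;iji).
\]
This quantity is additive over orthogonal sums. It will be computed first from $\G$, and then from $S_N$.

\begin{lemma}\label{trace}
If $K\subseteq H_3$ is $\G$-invariant, then $(N-2)\dim K=(N^2-3N+1)\,t(K)$.
\end{lemma}

\begin{proof}
The function $\Phi(ijkl)=P_K(ijk;ilk)$ is obtained from $P_K$ by \eqref{frob} and two mergings, so it lies in $\CC(4)=\NC(4)$. Every element of $\NC(4)$ satisfies
\begin{equation}\label{nc4}
\Phi(1212)-\Phi(1213)=\Phi(1232)-\Phi(1234).
\end{equation}
Indeed, all four values of $\xi_p$ are zero if $p$ joins two neighbours, and the equation is immediate for the remaining non-crossing partitions $abcd$, $abac$ and $abcb$.

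By Lemma \ref{Hn}, $l\mapsto\Phi(ijkl)$ vanishes at $i$ and at $k$, and has sum zero. Since $\Phi$ is $S_N$-invariant,
\[
\Phi(1213)=-\frac{\Phi(1212)}{N-2},\qquad\Phi(1234)=-\frac{\Phi(1232)}{N-3}.
\]
So \eqref{nc4} reads $\frac{N-1}{N-2}\Phi(1212)=\frac{N-2}{N-3}\Phi(1232)$. Counting the diagonal entries of $P_K$ gives
\[
t(K)=N(N-1)\,\Phi(1212),\qquad \dim K-t(K)=N(N-1)(N-2)\,\Phi(1232).
\]
Hence $(N-1)(N-3)\,t(K)=(N-2)(\dim K-t(K))$, which is the claim.
\end{proof}

\begin{lemma}\label{values}
On any summand of $H_3$ of type $[3]$, $[21]$ or $[111]$, the projection $D$ vanishes, and so $t=0$. On the summands $[2]$ and $[11]$, the values of $t$ are respectively
\[
t_+=\tfrac12(N-1)(N-4),\qquad t_-=\tfrac12(N-2)(N-3).
\]
\end{lemma}

\begin{proof}
The map $D$ commutes with $S_N$. Its range is isomorphic to $V^{\otimes2}$, which contains none of $[3]$, $[21]$, $[111]$. This proves the first statement.

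For $h\in L_\pm$ put $\tilde h(i,j,k)=\delta_{ik}h_{ij}$ and $\beta=(N-2)/(2n_\pm)$. Put $\gamma=1/n_+$ for $L_+$, and $\gamma=0$ for $L_-$. Let $F_h(i,j,k)$ be zero if $i=j$ or $j=k$, and otherwise let
\begin{equation}\label{Fh}
F_h(i,j,k)=\delta_{ik}h_{ij}-\beta(h_{ij}+h_{kj})-\gamma h_{ik}.
\end{equation}
This is symmetric in $i$ and $k$, and $DF_h=(1-2\beta)\tilde h$. In particular $\sum_jF_h(i,j,i)=0$. Also
\begin{align*}
\textstyle\sum_kF_h(i,j,k)&=(1-(N-1)\beta+\gamma)h_{ij}=0&&(i\neq j),\\
\textstyle\sum_jF_h(i,j,k)&=\beta(h_{ik}+h_{ki})-(N-2)\gamma h_{ik}=0&&(i\neq k).
\end{align*}
Hence $F_h\in H_3$. The map $h\mapsto F_h$ commutes with $S_N$, and $2\beta\neq1$ except for $L_+$ at $N=4$, where $H_3$ has no summand $[2]$. So the images of $L_+$ and $L_-$ are the summands $[2]$ and $[11]$.

The difference $F_h-\tilde h$ is a sum of functions that are independent of one variable, and a function supported where $i=j$ or $j=k$. By Lemma \ref{Hn} it is orthogonal to $H_3$. Therefore
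\[
\langle DF_h,F_h\rangle=(1-2\beta)\langle\tilde h,F_h\rangle=(1-2\beta)\|F_h\|^2,
\]
and $t_\pm=(1-2\beta)n_\pm=n_\pm-(N-2)$.
\end{proof}

\subsection{Moment Level Six}

\begin{proposition}\label{irred}
The representation $H_3$ is irreducible over $\G$.
\end{proposition}

\begin{proof}
Let $N\geq6$; for $N=4,5$ see Appendix \ref{small}. Suppose that $H_3$ is an orthogonal sum of two nonzero $\G$-invariant subspaces. As $[1]$ occurs just once in \eqref{branch}, one of them, say $K$, does not contain it. By Lemma \ref{values}, $t(K)$ is $0$, $t_+$, $t_-$ or $t_++t_-$, according to which of $[2]$ and $[11]$ lie in $K$.

Since $N^2-3N+1\equiv-1$ modulo $N-2$, Lemma \ref{trace} shows that the integer $t(K)$ is a nonzero multiple of $N-2$. However
\[
2t_+\equiv-2\quad\text{and}\quad t_++t_-\equiv-1\pmod{N-2}.
\]
So $K$ contains $[11]$ but not $[2]$, and Lemma \ref{trace} gives $\dim K=\frac12(N-3)(N^2-3N+1)$. Let $a\leq1$, $b\leq2$ and $c\leq1$ be the multiplicities of $[3]$, $[21]$ and $[111]$ in $K$. Computing $6\dim K$ in two ways,
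\begin{equation}\label{dims}
\begin{split}
3(N-3)(N^2-3N+1)={}&3(N-1)(N-2)+aN(N-1)(N-5)\\
&+2bN(N-2)(N-4)+c(N-1)(N-2)(N-3).
\end{split}
\end{equation}
Modulo $N-2$ this reads $3\equiv-6a$, so $N-2$ divides $9$, and $N=11$. Modulo $N$ it reads $-9\equiv6-6c$, so $N$ divides $15$ or $9$. This is a contradiction.
\end{proof}

\begin{theorem}\label{moment}
Every Tannaka--Krein dual $\NC\leq\CC\lneq\PP$ has $\CC(6)=\NC(6)$. Hence $S_N\leq S_N^+$ is maximal at moment level six.
\end{theorem}

\begin{proof}
By \eqref{frob} and \eqref{four}, $\hom_\CC(2,2)=\hom_\NC(2,2)$, so $H_0$, $H_1$ and $H_2$ are irreducible over $\G$. So is $H_3$, by Proposition \ref{irred}. The four are pairwise inequivalent, already over $S_N$, and $V^{\otimes3}$ is a sum of copies of them. By Schur's lemma, $\hom_\CC(3,3)=\hom_\NC(3,3)$, that is, $\CC(6)=\NC(6)$. Thus if $\xi\in\PP(6)$ and $\langle\NC,\xi\rangle\neq\PP$, then $\xi\in\NC(6)$ and $\langle\NC,\xi\rangle=\NC$.
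\end{proof}

In the same way, a positive answer to the following would give maximality at moment level eight.

\begin{question}
Is $H_4$ irreducible over every $\G$ with $S_N\lneq\G\leq S_N^+$?
\end{question}

\appendix
\section{Moment Level Six at $N=4$ and $N=5$}\label{small}

At these two values, Proposition \ref{irred} is a consequence of the maximality of $S_4\leq S_4^+$ \cite{bb} and of $S_5\leq S_5^+$ (\cite{ban}, Th. 7.10). Here is a direct proof. As before, suppose that $K\subseteq H_3$ is nonzero, $\G$-invariant, and does not contain $[1]$.

\subsection*{The case $N=4$}
Lemma \ref{values} gives $t(K)\in\{0,1\}$, while Lemma \ref{trace} gives $2\dim K=5\,t(K)$. This is impossible.

\subsection*{The case $N=5$}
The proof of Proposition \ref{irred} is valid as far as \eqref{dims}, which becomes $30=30b+24c$. So $K=[11]\oplus K_0$ with $K_0\cong[21]$, and $\dim K=6+5=11$. This holds for every such $K$, and $[11]$ occurs only once in $H_3$. Hence, over $\G$, $H_3$ is the sum of just two irreducible representations, of dimensions $11$ and $18$. Restriction to $S_5$ shows that neither is equivalent to $H_0$, $H_1$ or $H_2$. By Schur's lemma, $\CC(5)=\NC(5)$, and $\NC(6)$ has codimension one in $\CC(6)$.

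Let $\sigma_{xy}$ exchange two tensor factors of $V^{\otimes3}$. The number $\Tr(P_{K_0}\sigma_{12})$ will be computed in two ways.

\smallskip\noindent
\textbf{Step 1:} \emph{$\sigma_{13}$ preserves $K$.}

Regard $f=P_K-\frac{11}{29}P_{H_3}$ as an element of $\CC(6)$, using \eqref{frob}. It has trace zero, and $\hom_\NC(3,3)$ acts on $H_3$ by scalars. So $f$ spans the orthogonal complement of $\NC(6)$ in $\CC(6)$, and is therefore an eigenvector of the rotation.

Let $T$ be a deletion or a merging, so that $T^*$ inserts a singleton or doubles a point. Then $Tf\in\NC(5)$ and $T^*Tf\in\NC(6)$, whence $\|Tf\|^2=\langle f,T^*Tf\rangle=0$. Thus $f\perp\xi_p$ unless $p$ is reduced. As $f\in\PP(6)$, it is determined by its inner products with the five vectors from Lemma \ref{reduced}.

The operator $D$ corresponds to $abaaba$, which is not reduced. Let $X$ correspond to $ababab$. Then $D+X$ is twice the projection onto the functions $\delta_{ik}h_{ij}$ with $h$ a symmetric matrix. By Lemma \ref{values} and its proof, $D+X$ vanishes on $K$ but not on $[2]\subseteq H_3$. Hence
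\[
\langle f,\xi_{ababab}\rangle=\Tr(f(D+X))<0.
\]
The rotation fixes $\xi_{ababab}$, so it fixes $f$. A reflection of the hexagon takes each reduced partition to one of its rotations, so it also fixes $f$. Conjugation by $\sigma_{13}$ is such a reflection. Therefore $\sigma_{13}$ preserves the eigenspace $K$ of $f$.

\smallskip\noindent
\textbf{Step 2:} $\Tr(P_{K_0}\sigma_{12})=\pm\frac52$.

By Step 1 and Schur's lemma for $S_5$, $\sigma_{13}$ acts on $K_0$ by a sign. Conjugating by it gives $\Tr(P_{K_0}\sigma_{12})=\Tr(P_{K_0}\sigma_{23})$. Next, $[21]$ does not occur in $\Lambda^3V\cong[11]\oplus[111]$. Nor does it occur in $\operatorname{Sym}^3V$, which for $N=5$ is the sum of the permutation representations on points, ordered pairs and unordered pairs. The operator $\sigma_{12}+\sigma_{23}+\sigma_{13}$ vanishes on the orthogonal complement of $\operatorname{Sym}^3V\oplus\Lambda^3V$, and so on $K_0$. Hence $2\Tr(P_{K_0}\sigma_{12})=\pm5$.

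\smallskip\noindent
\textbf{Step 3:} $\Tr(P_{K_0}\sigma_{12})=\frac12$.

As $K\subseteq H_2\otimes V$, the partial trace of $P_K$ over the last factor is a $\G$-intertwiner of the irreducible representation $H_2$. Its trace is $11=\dim H_2$, so it equals $P_{H_2}$. Therefore $\Tr(P_K\sigma_{12})=n_+-n_-=-1$.

For real $h\in L_-$, formula \eqref{Fh} has $\beta=\frac14$ and $\gamma=0$. So $\|F_h\|^2=\langle F_h,\tilde h\rangle=\frac12\|h\|^2$, and
\[
\langle\sigma_{12}F_h,F_h\rangle=\frac1{16}\sum_{i,j,k\text{ distinct}}(h_{ij}+h_{kj})(h_{ji}+h_{ki})=\frac{-3+1+1-1}{16}\|h\|^2=-\frac14\|F_h\|^2.
\]
The six-dimensional summand $[11]$ thus contributes $-\frac32$ to $\Tr(P_K\sigma_{12})$, which leaves $\frac12$ for $K_0$. This contradicts Step 2, and completes the proof of Proposition \ref{irred}.\qed

\end{document}
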